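\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CI}{\mathcal I}
\newcommand{\CS}{\mathcal S}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\s}{\operatorname{c}}
\newcommand{\tSp}{\widetilde{\operatorname{Sp}}}
\newcommand{\tHam}{\widetilde{\operatorname{Ham}}}
\newcommand{\MUCZ}{\mu_{\scriptscriptstyle CZ}}
\newcommand{\nat}{\mathbin{\natural}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}

\begin{document}

\title[Action Selectors and the Conley Conjecture]{Action Selectors
under Iteration and the Conley Conjecture}
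\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Conley conjecture for closed symplectic
manifolds whose first Chern class vanishes on spheres, a theorem due to
Ginzburg and G\"urel in the rational case and to Hein in general. The proof
makes no use of symplectically degenerate maxima, local Floer homology or
generating functions.

Instead, we compare two estimates for the action selector of the fundamental
class. When the fixed points are isolated, the formal properties of the
selector force the triangle inequality to be strict for long iterations. On
the other hand, if infinitely many primes were not simple periods, a single
zero-energy pair-of-pants curve would turn this inequality into an equality.
For symplectically aspherical manifolds the first estimate alone suffices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

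\subsection{Introduction}
This paper concerns the behavior of the action selector (spectral invariant)
of the fundamental class under iteration, and its consequences for periodic
orbits. The selector of a composition never exceeds the sum of the selectors
of the factors. We consider two questions about this inequality:
\begin{itemize}
\item Which conditions on the fixed points make it strict?
\item Which conditions on the indices make it an equality?
\end{itemize}
Each question has a simple partial answer, and a counterexample to the Conley
conjecture on a manifold with $c_1(M)|_{\pi_2(M)}=0$ would satisfy both sets
of conditions. The results are stated in Sections \ref{sec:conley} and
\ref{sec:estimates}; the notation is explained in Section \ref{sec:prelim}.

\subsection{The Conley conjecture}
\label{sec:conley}
Our purpose is to give a simple proof of the following theorem.

\begin{Theorem}
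\label{thm:conley}
Let $(M^{2n},\omega)$ be a closed symplectic manifold with
$c_1(M)|_{\pi_2(M)}=0$, and let $H$ be a Hamiltonian on $M$ with finitely many
contractible one-periodic orbits. Then $H$ has a simple contractible
$p$-periodic orbit for every sufficiently large prime $p$. In particular, a
Hamiltonian diffeomorphism of $M$ with isolated fixed points has simple
periodic orbits of arbitrarily large period.
\end{Theorem}

For rational $M$, this result is due to Ginzburg and G\"urel,
\cite[Theorem 1.1]{GG09}, and the rationality assumption was removed by Hein,
\cite{He}. It was preceded by the work of Salamon and Zehnder in the weakly
non-degenerate case, \cite{SZ}, of Franks and Handel for surfaces, \cite{FH},
of Hingston for tori, \cite{Hi}, and of Ginzburg for symplectically aspherical
manifolds, \cite{Gi}.

In dimensions greater than two, all earlier proofs known to us rest on the
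theorem that a \emph{symplectically degenerate maximum} (SDM) forces
infinitely many periodic orbits. In \cite{Gi,GG09,He}, one first uses local
Floer homology and generating functions to turn an SDM into a very flat local
maximum of a suitable Hamiltonian. This Hamiltonian is then squeezed between
two model functions, whose filtered Floer homology has to be localized and
computed. Mazzucchelli, \cite{Ma}, gave a finite-dimensional proof for tori.
The arguments in \cite{Ci,GG19} treat the case without an SDM and quote the
SDM theorem for the rest. Recently, Bai, Shelukhin, Wilkins and Xu,
\cite{BSWX}, proved the SDM theorem for all closed manifolds by means of
equivariant Floer theory.

The proof given here bypasses the SDM theorem and all of these tools. It uses
Floer complexes only for non-degenerate Hamiltonians, together with the
ordinary pair-of-pants product and the standard properties of the action
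selector and the mean index. It does not distinguish between degenerate and
non-degenerate fixed points, or between rational and irrational manifolds. The
same method gives two more results.

\begin{Theorem}
\label{thm:more}
Let $H$ be a Hamiltonian on a closed symplectic manifold $(M^{2n},\omega)$
with minimal Chern number $N$.
\begin{itemize}
\item[(i)] Theorem \ref{thm:conley} remains true when the condition
$c_1(M)|_{\pi_2(M)}=0$ is replaced by $\omega|_{\pi_2(M)}=0$.
\item[(ii)] If $n<N<\infty$, then $H$ has at least $N/n$ geometrically
distinct contractible periodic orbits.
\end{itemize}
\end{Theorem}

Part (i) contains the main theorems of \cite{Gi,Hi}; see also \cite{Ci,GG19}.
Part (ii) was proved in \cite[Theorem 1.3]{GG09} for rational manifolds with
$2N>3n$. We neither use nor reprove the SDM theorem itself,
\cite[Theorem 1.17]{GG09}.

\subsection{Two estimates for the action selector}
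\label{sec:estimates}
From now on, $M$ is closed and connected, and either $n<N\leq\infty$ or
$\omega|_{\pi_2(M)}=0$. Such manifolds are weakly monotone, and no virtual
techniques are needed. We write $\s$ for the action selector of the
fundamental class, $\nat$ for concatenation of Hamiltonians, and $H^{(m)}$ for
the $m$th iteration of $H$.

\begin{Theorem}[Strict subadditivity]
\label{thm:strict}
Let $H$ have finitely many contractible one-periodic orbits. Then there are
constants $\delta>0$ and $C$ such that
$$
\s\big(H^{(m)}\big)\leq m\s(H)-m\delta+C\quad\text{for all } m\geq 1.
$$
\end{Theorem}

This theorem is the main new point of the paper. The resulting inequality
$\lim \s(H^{(m)})/m<\s(H)$ was obtained by a different method in
\cite[Theorem 1.2]{GG19}, assuming that $M$ is rational, all periodic orbits
are isolated, and none of them is an SDM. Our proof combines three known
devices. The first is the perturbation by a function constant near the fixed
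points, as in the proof of \cite[Proposition 6.2]{GG09}; cf.\ \cite{Gu}. The
second is the displacement bound for selectors, \cite{Os,Sc,Vi}. The third is
the rearrangement of a power into a product of conjugates, familiar from the
work of Entov and Polterovich, \cite{EP}.

The opposite estimate is stated in terms of the mean index $\Delta$, the mean
index spectrum $\CI$, and the following notion.

\begin{Definition}
Let $K$ be a non-degenerate Hamiltonian. A \emph{fundamental cycle} of $K$ is
a Floer cycle representing $[M]$, for some regular almost complex structure. A
\emph{leading orbit} of $K$ is a capped orbit of maximal action in some
fundamental cycle.
\end{Definition}

\begin{Theorem}[Additivity]
\label{thm:add}
Let $K_1,\ldots,K_m$ be non-degenerate Hamiltonians with leading orbits
$\by_1,\ldots,\by_m$ starting at the same point of $M$. Let $\by$ be the
concatenation of these orbits, a capped orbit of
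$K=K_1\nat\cdots\nat K_m$. Assume that
\begin{equation}
\label{eq:hyp}
\Delta_K(\by)<1\quad\text{and}\quad \CI(K)\cap[1,\,2n+1]=\emptyset .
\end{equation}
Then $\s(K)=\s(K_1)+\cdots+\s(K_m)$.
\end{Theorem}

The proof is based on the automatic regularity of zero-energy curves of index
zero. This idea is due to Seidel, \cite{Se}, and to \c{C}ineli, Ginzburg and
G\"urel, \cite{CGG}; we include the short argument. The theorem can be viewed
as a global counterpart of the fact that the local product of an SDM is not
nilpotent, \cite{GG10}. Lower and upper bounds for iterated selectors were
also played against each other in Shelukhin's work on pseudo-rotations,
\cite{Sh}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the standard facts that we use. Theorems
\ref{thm:conley} and \ref{thm:more} are derived from the two estimates in
Section \ref{sec:proofs}. The estimates are proved, independently of each
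other, in Sections \ref{sec:strict} and \ref{sec:add}.

\section{Preliminaries}
\label{sec:prelim}
In this section we fix notation and state the background results. Signs and
gradings are as in \cite{GG09}.

\subsection{Conventions and basic definitions}
All Hamiltonians are one-periodic in time and vanish for $t$ near $0$. The
latter is arranged by a reparametrization of time, which affects none of the
actions, indices or selectors below. Convergence of Hamiltonians is understood
in the $C^\infty$-sense. We set $i_{X_H}\omega=-dH$ and denote the time-one
map by $\varphi_H$.

An \emph{orbit} of $H$ always means a contractible one-periodic orbit. A bar
indicates a capping, and two cappings are identified when $\omega$ and
$c_1(M)$ vanish on their difference. The action of an orbit $x$ with capping
$v$ is
$$
\CA_H(\bx)=-\int_v\omega+\int_0^1H_t(x(t))\,dt,
$$
and $\CS(H)$ is the set of all such actions. A Hamiltonian is
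\emph{non-degenerate} if all its orbits are. Non-degenerate Hamiltonians are
dense. They have finitely many orbits and hence countable action spectrum.

The concatenation $H_1\nat\cdots\nat H_m$ is equal to $m(H_j)_{mt-j+1}$ for
$(j-1)/m\leq t\leq j/m$. We put $H^{(k)}=H\nat\cdots\nat H$ ($k$ times) and
identify the orbits of $H^{(k)}$ with the contractible $k$-periodic orbits of
$H$. The $k$th iteration of $\bx$ is denoted by $\bx^k$. A $k$-periodic orbit
is \emph{simple} if its initial point has minimal period $k$ under
$\varphi_H$. When $c_1(M)|_{\pi_2(M)}=0$, we set $N=\infty$.

\subsection{The mean index}
The linearized flow along a capped orbit is an element of the universal
covering $\tSp(2n)$. The mean index $\Delta$ is a continuous function on this
group, and the Conley--Zehnder index $\MUCZ$ is a locally constant function on
its non-degenerate part. We use the grading $\deg=\MUCZ+n$, in which a
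non-degenerate maximum of a small autonomous Hamiltonian has degree $2n$. Let
$\CI(H)$ be the set of mean indices $\Delta_H(\bx)$ of all capped orbits of
$H$. We need the following properties; see \cite{Lo,SZ}.

\begin{itemize}
\item[(MI1)] We have $\Delta_{H^{(k)}}(\bx^k)=k\Delta_H(\bx)$. Recapping
changes the mean index by a multiple of $2N$, and does not change it when
$N=\infty$.

\item[(MI2)] Let $K_i\to H$ and let $\by_i$ be capped orbits of $K_i$ with
bounded mean indices. Then, along a subsequence, $y_i$ converges to an orbit
$x$ of $H$ and $\Delta_{K_i}(\by_i)\to\Delta_H(\bx)$ for some capping of $x$.
In particular, if $\CI(H)$ misses a compact set, then so does $\CI(K_i)$ for
large $i$.

\item[(MI3)] For a non-degenerate element of $\tSp(2n)$, we have
$\Delta\leq\deg\leq\Delta+2n$.

\item[(MI4)] Every neighborhood of a degenerate element of $\tSp(2n)$ contains
non-degenerate elements of two different degrees.
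\end{itemize}

\subsection{Floer homology and the action selector}
For a non-degenerate $K$ and a regular almost complex structure, the Floer
complex $\CF_*(K)$ over $\Z_2$ consists of sums of capped orbits with only
finitely many terms above any action level. Its homology is canonically
isomorphic to the quantum homology of $M$; see \cite{HS,MS,PSS}. The action of
a non-zero chain is the largest action of its terms, and $\s(K)$ is the
infimum of the actions of the cycles representing $[M]$. It does not depend on
the almost complex structure. Since $[M]\neq0$, leading orbits exist, and
every leading orbit $\by$ satisfies
\begin{equation}
\label{eq:leading}
\CA_K(\by)\geq\s(K),\qquad \deg\by=2n,\qquad 0\leq\Delta_K(\by)\leq 2n.
\end{equation}
By naturality, a Hamiltonian diffeomorphism $\theta$ sends leading orbits of
$K$ to leading orbits of $K\circ\theta^{-1}$.

Let $[H]$ be the element of the group $G=\tHam(M)\times\R$ formed by the
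homotopy class of the flow of $H$ and the mean value of $H$. Thus
$[H\nat K]=[K][H]$. The selector has the following properties; see
\cite{MS,Oh,Sc} and, for irrational manifolds, \cite{Us}.

\begin{itemize}
\item[(AS1)] Continuity: $\s$ extends to a $C^0$-continuous real-valued
function on the space of all Hamiltonians.
\item[(AS2)] Invariance: $\s(H)$ depends only on $[H]$, and
$\s(aba^{-1})=\s(b)$ for $a,b\in G$.
\item[(AS3)] Triangle inequality: $\s(ab)\leq\s(a)+\s(b)$.
\item[(AS4)] Spectrality: $\s(K)\in\CS(K)$ when $K$ is non-degenerate.
\end{itemize}

\subsection{The pair-of-pants product}
\label{sec:product}
We describe the product with $m\geq2$ inputs using a branched covering of the
cylinder, as in \cite{AS}. On $\Sigma=\{\zeta\in\C\mid \zeta^m\neq1\}$, define
$s\in\R$ and $t\in\R/\Z$ by
$$
1-\zeta^m=e^{2\pi(s+\sqrt{-1}\,t)}.
$$
The set $\{s<0\}$ consists of $m$ half-cylinders, the inputs. The set
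$\{s>0\}$ is a single half-cylinder of circumference $m$, the output. The set
$\{t\neq0\}$ consists of $m$ strips $\R\times(0,1)$, one for each input, which
we number in the order in which they occur around the output.

Let $K_1,\ldots,K_m$ be non-degenerate and $K=K_1\nat\cdots\nat K_m$. Define
$\mathbf K\colon\Sigma\times M\to\R$ to be $(K_j)_t$ on the $j$th strip and
zero on $\{t=0\}$. This function is smooth. Choose a family $J$ of compatible
almost complex structures, parametrized by $\Sigma$, which is independent of
$s$ for $|s|\geq 1$ and agrees for $s\leq-1$ with given regular structures for
the $K_j$. The Floer equation for $u\colon\Sigma\to M$ is
\begin{equation}
\label{eq:floer}
(du-X_{\mathbf K}\otimes dt)^{0,1}=0,
\end{equation}
that is, $\partial_su+J(\partial_tu-X_{K_j})=0$ on the $j$th strip. On the
output, after dividing the coordinates by $m$, this is the Floer equation for
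$K$. We say that $u$ connects $\bz_1,\ldots,\bz_m$ to $\bz$ if it is
asymptotic to these orbits and the capping of $z$ is obtained by attaching $u$
to the cappings of the $z_j$. Then, by Stokes' formula,
\begin{equation}
\label{eq:energy}
E(u):=\int_\Sigma\|\partial_su\|^2\,ds\,dt
=\sum_j\CA_{K_j}(\bz_j)-\CA_K(\bz).
\end{equation}
If $z$ is non-degenerate, the linearization of \eqref{eq:floer} is a Fredholm
operator $W^{1,4}\to L^4$ of index
\begin{equation}
\label{eq:index}
\sum_j\deg\bz_j-2n(m-1)-\deg\bz .
\end{equation}

To define the product, one makes an arbitrarily small generic perturbation of
$\mathbf K$ and $J$, trivial for $s\leq-1$ and independent of $s$ for
$s\geq1$. On the output, $K$ is replaced by any nearby non-degenerate
Hamiltonian $K'$. The identity \eqref{eq:energy}, with $K'$ in place of $K$,
then holds up to an error which tends to zero with the perturbation, uniformly
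in $u$. The mod 2 count of solutions of index zero is a chain map
\begin{equation}
\label{eq:product}
\CF_*(K_1)\otimes\cdots\otimes\CF_*(K_m)\to\CF_*(K')
\end{equation}
inducing the quantum product; see \cite{PSS} and \cite[Chapter 12]{MS}. Since
$[M]$ is the unit, a product of fundamental cycles is a fundamental cycle.

\section{Existence of periodic orbits}
\label{sec:proofs}
Here we derive Theorems \ref{thm:conley} and \ref{thm:more} from Theorems
\ref{thm:strict} and \ref{thm:add}.

\subsection{Proof of Theorem \ref{thm:conley}}
\label{sec:pf-conley}
Suppose that there is an infinite set $P$ of primes $p$ for which $H$ has no
simple contractible $p$-periodic orbit. After removing finitely many primes
from $P$, we have, for all $p\in P$:
\begin{itemize}
\item[(P1)] every orbit of $H^{(p)}$ is the $p$th iteration of an orbit of
$H$;
\item[(P2)] $\CI\big(H^{(p)}\big)\cap(0,\,2n+1]=\emptyset$.
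\end{itemize}
Indeed, an orbit of $H^{(p)}$ is the iteration of a one-periodic trajectory,
which is either contractible or of order $p$ in $\pi_1(M)$. One-periodic
trajectories have bounded length and so lie in finitely many free homotopy
classes. Thus the second case occurs for only finitely many $p$. This gives
(P1). Then (P2) holds for large $p$ by (MI1), because $\CI(H)$ is finite;
cf.\ \cite{SZ}.

For each $p\in P$, choose non-degenerate Hamiltonians $K_{p,i}\to H^{(p)}$ and
their leading orbits $\by_{p,i}$. Passing to a subsequence in $i$, we may
assume that $y_{p,i}$ converges to the $p$th iteration of an orbit $x$ of $H$.
Since $H$ has finitely many orbits, we may also assume, after replacing $P$ by
an infinite subset, that $x$ is the same for all $p\in P$. By
\eqref{eq:leading} and (MI2), we have $p\Delta_H(x)\in[0,\,2n]$. Hence
$\Delta_H(x)=0$ by (P2). Finally, there are Hamiltonian diffeomorphisms
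$\theta_{p,i}$ which send $y_{p,i}(0)$ to $x(0)$ and converge to the identity
as $i\to\infty$, for instance cut-off translations in a Darboux chart.
Replacing $K_{p,i}$ by $K_{p,i}\circ\theta_{p,i}^{-1}$, we ensure that all the
leading orbits $\by_{p,i}$ start at $x(0)$.

Fix $p\in P$. Some residue class modulo $p$ contains infinitely many elements
of $P$. Thus there is $r\in P$ such that $q=r+mp\in P$ for arbitrarily large
$m$. For such an $m$, consider
$$
K_{r,i}\nat\underbrace{K_{p,i}\nat\cdots\nat K_{p,i}}_{m}.
$$
As $i\to\infty$, this Hamiltonian converges to $H^{(q)}$ and the concatenation
of the leading orbits converges to $x^q$, up to a reparametrization of time.
Since $\Delta_H(x)=0$ and $q$ satisfies (P2), the conditions \eqref{eq:hyp}
hold for large $i$ by (MI2). Applying Theorem \ref{thm:add} and letting
$i\to\infty$, we obtain
$$
\s\big(H^{(q)}\big)=\s\big(H^{(r)}\big)+m\s\big(H^{(p)}\big).
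$$
On the other hand, $H^{(p)}$ has finitely many orbits by (P1). Hence (AS3) and
Theorem \ref{thm:strict}, applied to $H^{(p)}$, give
$$
\s\big(H^{(q)}\big)\leq\s\big(H^{(r)}\big)+m\s\big(H^{(p)}\big)-m\delta+C,
$$
where $\delta>0$ and $C$ are independent of $m$. For $m>C/\delta$, this is a
contradiction. \qed

\subsection{Proof of Theorem \ref{thm:more}}
(i) If the assertion fails, then, as above, (P1) holds for an infinite set $P$
of primes. Since $\omega|_{\pi_2(M)}=0$, the action is independent of the
capping. Thus $\CS(H)$ is finite, and (AS4) extends to all Hamiltonians by
(AS1) and compactness. Therefore, $\s(H^{(p)})/p\in\CS(H)$ for $p\in P$. By
subadditivity, the sequence $\s(H^{(k)})/k$ has a limit $\hat\s$. As $\CS(H)$
is finite, $\s(H^{(p)})=p\,\hat\s$ for large $p\in P$. But Theorem
\ref{thm:strict}, applied to $H^{(p)}$, gives
$p\,\hat\s\leq\s(H^{(p)})-\delta$, a contradiction.

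(ii) Suppose that there are exactly $l<\infty$ geometrically distinct
contractible periodic orbits. Choose an iteration $F$ of $H$ for which all of
them are contractible one-periodic orbits, and for which each of their mean
indices $\Delta_1,\ldots,\Delta_l\in\R/2N\Z$ is zero or irrational. We claim
that, for every $k\geq 1$, some $k\Delta_j$ lies in the arc $(0,\,2n]$.

Assume that this fails for some $k$, and take non-degenerate $K_i\to F^{(k)}$.
By \eqref{eq:leading} and (MI2), the mean indices of their leading orbits tend
to zero. By Dirichlet's theorem, there are arbitrarily large $m$ such that
every $mk\Delta_j$ is at distance less than $1$ from $0$. Since
$2N\geq 2n+2$, the set $\CI(F^{(km)})$ then misses $[1,\,2n+1]$. Thus Theorem
\ref{thm:add} applies to $m$ copies of $K_i$ when $i$ is large. In the limit,
$\s(F^{(km)})=m\s(F^{(k)})$, which contradicts Theorem \ref{thm:strict} for
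large $m$. This proves the claim.

We finish as in \cite{GG09}. By equidistribution, for each $j$ the set of $k$
with $k\Delta_j\in(0,\,2n]$ has density $0$ or $n/N$. Hence $ln/N\geq1$. \qed

\section{Strict subadditivity}
\label{sec:strict}
In this section we prove Theorem \ref{thm:strict}, using only (AS1)--(AS4).

\subsection{Deformations that create no orbits}
A smooth function $f$ on $M$ gives rise to the one-parameter subgroup
$\psi^\tau=[\tau f]$ of $G$. The next lemma is a standard continuity argument.

\begin{Lemma}
\label{lemma:deform}
Let $K$ be non-degenerate and let $f$ be equal to a constant $a$ on an open
set $V$. Assume that all orbits of $K\nat\tau f$ start in $V$, for every
$\tau$ in an interval $I\ni0$. Then $\s(\psi^\tau[K])=\s(K)+\tau a$ for
$\tau\in I$.
\end{Lemma}

\begin{proof}
The flow of $f$ is the identity on $V$. Thus a fixed point of
$\varphi_{\tau f}\varphi_K$ in $V$ is a fixed point of $\varphi_K$, and the
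two maps agree near it. Every orbit of $K\nat\tau f$ is therefore an orbit of
$K$ followed by a pause at a point where $f=a$. It follows that $K\nat\tau f$
is non-degenerate and its action spectrum is contained in $\CS(K)+\tau a$. By
(AS1) and (AS4), the function $\s(\psi^\tau[K])-\tau a$ is continuous on $I$
and takes values in the countable set $\CS(K)$. Hence it is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strict}}
The set $Z$ of initial points of the orbits of $H$ is finite. It is therefore
displaced by the short-time flow of any function with no critical points in
$Z$. Perturbing this function, we obtain a non-degenerate Hamiltonian $L$ and
an open set $U\supset Z$ with $\varphi_L(\bar U)\cap\bar U=\emptyset$. Let $f$
be supported in $U$ and equal to $1$ on an open set $V\supset Z$. We apply
Lemma \ref{lemma:deform} twice.

First, $\varphi_{\tau f}\varphi_L$ agrees with $\varphi_L$ on $\bar U$, so all
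its fixed points lie in $M\smallsetminus\bar U$, where $f=0$. By the lemma,
$\s(\psi^\tau[L])=\s(L)$. Thus, by (AS3),
\begin{equation}
\label{eq:bounded}
\s(\psi^\tau)\leq C:=\s(L)+\s\big([L]^{-1}\big)
\quad\text{for all }\tau\in\R.
\end{equation}

Second, there is $\delta>0$ such that all orbits of $K\nat\tau f$ start in $V$
whenever $|\tau|\leq\delta$ and $K$ is sufficiently close to $H$. (Otherwise,
passing to a limit, we would find an orbit of $H$ starting outside $V$.) For
non-degenerate $K$, the lemma gives $\s(\psi^{-\delta}[K])=\s(K)-\delta$.
Letting $K\to H$, we see that $b=\psi^{-\delta}[H]$ satisfies
\begin{equation}
\label{eq:drop}
\s(b)=\s(H)-\delta.
\end{equation}

Now $[H]=\psi^\delta b$, and hence
$$
[H]^m=\big(\psi^{\delta}b\,\psi^{-\delta}\big)
\big(\psi^{2\delta}b\,\psi^{-2\delta}\big)\cdots
\big(\psi^{m\delta}b\,\psi^{-m\delta}\big)\,\psi^{m\delta}.
$$
By (AS2), (AS3), \eqref{eq:bounded} and \eqref{eq:drop},
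$$
\s\big(H^{(m)}\big)\leq m\s(b)+\s\big(\psi^{m\delta}\big)
\leq m\s(H)-m\delta+C,
$$
as required. \qed

\begin{Remark}
The proof used only that the compact set $Z$ is displaceable.
\end{Remark}

\section{Additivity}
\label{sec:add}
It remains to prove Theorem \ref{thm:add}. We show that $\by$ occurs in the
product of the fundamental cycles and that, for degree reasons, no other cycle
represents $[M]$. We may assume that $m\geq2$, and we keep the notation of
Section \ref{sec:product}.

\subsection{The zero-energy solution}
For $t$ near $0$, all the orbits $y_j$ rest at their common initial point.
Hence the map equal to $y_j(t)$ on the $j$th strip extends to a smooth map
$u_0\colon\Sigma\to M$. It solves \eqref{eq:floer} and connects
$\by_1,\ldots,\by_m$ to $\by$. A solution of zero energy is independent of $s$
on each strip, and so is determined by its output. Thus $u_0$ is the only
zero-energy solution with output $y$.

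\begin{Lemma}
\label{lemma:regular}
The orbit $\by$ is non-degenerate and has degree $2n$, and the linearization
$D$ of \eqref{eq:floer} at $u_0$ is invertible.
\end{Lemma}

\begin{proof}
Trivialize $TM$ symplectically along each $y_j$ using its capping, so that the
trivializations are constant and equal to each other for $t$ near $0$. This
trivializes $u_0^*TM$. The linearized flow along $y_j$ is then generated by a
quadratic Hamiltonian $Q_j$ on $\R^{2n}$, and the one along $y$ by
$Q=Q_1\nat\cdots\nat Q_m$. Since $du_0-X_{\mathbf K}\otimes dt=0$, the
derivative of $J$ does not contribute to $D$. Therefore, $D\xi=0$ is the
equation \eqref{eq:floer} for maps $\xi\colon\Sigma\to\R^{2n}$ and the
Hamiltonians $Q_j$.

Assume first that $Q$ is non-degenerate. An element $\xi\in\ker D$ decays
exponentially at all ends. By \eqref{eq:energy}, applied in $\R^{2n}$, its
energy is zero. Thus $\xi$ is independent of $s$ on each strip, and so
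$\xi=0$. Hence $D$ is injective, and its index is non-positive. By
\eqref{eq:index}, this index is $2n-\deg\by$. On the other hand,
$\deg\by\leq\Delta_K(\by)+2n<2n+1$ by (MI3) and \eqref{eq:hyp}. We conclude
that $\deg\by=2n$ and $D$ is invertible.

This argument used only that the $Q_j$ are non-degenerate of degree $2n$ and
that $Q$ is non-degenerate with mean index less than $1$. Whether or not $Q$
is degenerate, every element of $\tSp(2n)$ close to its flow is obtained by a
small change of $Q_m$. Hence all non-degenerate elements close to the flow of
$Q$ have degree $2n$. By (MI4), $Q$ is non-degenerate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:add}}
Let $\sigma_j$ be a fundamental cycle of $K_j$ in which $\by_j$ has maximal
action, and use the corresponding almost complex structures on the inputs.
Take a small generic perturbation of the data as in Section \ref{sec:product}.
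Since $y$ is non-degenerate, and hence isolated, we can keep $K'=K$ near the
graph of $y$. Let $\sigma\in\CF_{2n}(K')$ be the image of
$\sigma_1\otimes\cdots\otimes\sigma_m$ under \eqref{eq:product}. We claim that
$\by$ occurs in $\sigma$ when the perturbation is small enough.

The coefficient of $\by$ in $\sigma$ counts the solutions $u$ connecting some
terms $\bz_j$ of the cycles $\sigma_j$ to $\by$. For all such terms,
\begin{equation}
\label{eq:top}
\sum_j\CA_{K_j}(\bz_j)\leq\sum_j\CA_{K_j}(\by_j)=\CA_{K'}(\by).
\end{equation}
Hence, by \eqref{eq:energy}, the energy of these solutions tends to zero with
the perturbation. This rules out bubbling. It also rules out breaking, because
the asymptotic orbits $z_j$ and $y$ are isolated. By Floer compactness, the
solutions converge to a zero-energy solution of \eqref{eq:floer} with output
$y$, that is, to $u_0$. As the asymptotic orbits are non-degenerate, the
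convergence is in $W^{1,4}$.

By Lemma \ref{lemma:regular} and the implicit function theorem, the perturbed
equation has exactly one solution near $u_0$, and this solution connects
$\by_1,\ldots,\by_m$ to $\by$. It is counted for no other choice of the terms
$\bz_j$. Indeed, for such a choice $z_j=y_j$ and \eqref{eq:top} is an
equality. Then each $\bz_j$ has the same action and degree as $\by_j$, so
$\bz_j=\by_j$. Thus the coefficient of $\by$ in $\sigma$ is $1$, as claimed.

By \eqref{eq:hyp} and (MI2), the set $\CI(K')$ misses $[1,\,2n+1]$ when $K'$
is close to $K$. Hence $\CF_{2n+1}(K')=0$ by (MI3), and $\sigma$ is the only
cycle in $\CF_{2n}(K')$ representing $[M]$. Therefore, $\s(K')$ is the action
of $\sigma$, and by the claim and \eqref{eq:leading},
$$
\s(K')\geq\CA_{K'}(\by)=\sum_j\CA_{K_j}(\by_j)\geq\sum_j\s(K_j).
$$
Letting $K'\to K$, we obtain $\s(K)\geq\sum_j\s(K_j)$. The reverse inequality
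is (AS3). \qed

\end{document}
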